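# Multifractal scaling of velocity gradients from the Navier–Stokes equations, without closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** From the exact balance for moments of vorticity, we prove that every velocity-gradient moment of order $n>2$ is determined by the probability that the local Reynolds number $r|\delta_r u|/\nu$ exceeds a small constant. The relative error is small uniformly in the Reynolds number $Re$. Given the dissipative anomaly and structure-function exponents $\xi_p$ with $\xi_3=1$, the exponents $s_n$ of the normalized gradient moments then obey
$$\frac{(n-2)(1-3h_3)}{2(1+h_3)}\le s_n\le p(n)-\frac{3n}{2},$$
where $h_p=d\xi_p/dp$ and $p(n)+\xi_{p(n)}=2n$. The upper bound is the multifractal prediction, and we find a necessary and sufficient condition for it to be attained. We also show that the order-dependent cut-off of Yakhot and Sreenivasan is too small when $\xi_p$ is strictly concave, and that the four-fifths law ends at the scale $Re^{-1/(1+h_3)}$.

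---

Intermittency in turbulence is commonly measured by two sets of exponents. The first describes the longitudinal velocity increments $\delta_r u$ across inertial-range distances $r$,
$$S_p(r)=\overline{|\delta_r u|^p}\propto r^{\xi_p},\tag{1}$$
and the second describes the growth of velocity derivatives with the Reynolds number,
$$G_n=\overline{|\partial u/\partial x|^n},\qquad G_n/G_2^{n/2}\propto Re^{s_n}.\tag{2}$$
We set the large-scale length and velocity to unity, so that the viscosity is $\nu=1/Re\le1$. Kolmogorov's 1941 theory gives $\xi_p=p/3$ and $s_n=0$, and measurements depart from both [1]. Our question is what the Navier–Stokes equations imply about $s_n$ once the $\xi_p$ are known.

The multifractal (MF) model [1] answers phenomenologically. An increment $\delta_r u\sim r^h$ is assumed to become smooth where its local Reynolds number falls to unity, at the Paladin–Vulpiani scale $Re^{-1/(1+h)}$ [2]. Summing over $h$ gives Nelkin's formula [3],
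$$s_n=p(n)-\frac{3n}{2},\qquad p(n)+\xi_{p(n)}=2n,\tag{3}$$
and the intermediate dissipation range of Frisch and Vergassola [4]. Yakhot and Sreenivasan [5] sought a dynamical basis for such relations. They closed the structure-function equations with the estimate $\eta\,\delta_\eta u\approx\nu$ for a fluctuating dissipation scale $\eta$. Taking $S_n$ to follow its power law down to a cut-off $\tilde\eta_n$, they obtained
$$\tilde\eta_n=Re^{-1/(1+\xi_{n+1}-\xi_n)},\qquad s_n=\frac{n-\xi_n}{1+\xi_{n+1}-\xi_n}-\frac n2 .\tag{4}$$
The same closure and cut-off underlie their later work [6], whereas recent simulations favor (3) [7]. Neither formula has been proved.

Rigorous work has mostly concerned the mean dissipation. Uniform bounds on structure functions limit $G_2$ [8] and constrain the set on which energy is dissipated [9]. They also give the four-fifths law above the scale $Re^{-1/(2-\xi_2)}$ [10]. For higher orders, Dubrulle, Gibbon and Vincenzi [11] compared MF scaling with a priori estimates. That comparison takes the MF ansatz as an input, and the estimates control only the power $n/(2n-3)$ of the spatial $L^n$ norm of the gradient. To our knowledge, no upper bound on $G_n$ in terms of the $\xi_p$ has been proved for $n>2$.

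Our strategy is to use the vorticity equation, which contains no pressure and in which advection averages to zero. The production of the vorticity moment of order $n-1$ is at most of order $G_n$, and it must balance viscous destruction. Intense gradients therefore cannot vary much over distances at which the local Reynolds number is small, and over such distances they can be replaced by difference quotients. That a small local Reynolds number implies smoothness is familiar from regularity theory [12]. We need a statistical version that loses no power of $Re$.

Consider, for each $Re$, a statistically stationary ensemble of smooth Navier–Stokes solutions $\mathbf u$ in the unit periodic cube, with finite gradient moments. The force $\mathbf f$ is solenoidal, and $|\nabla\times\mathbf f|$ is bounded independently of $Re$. Overbars and probabilities refer to the ensemble, the position $\mathbf x$, and a uniformly distributed unit vector $\mathbf e$, so isotropy is not needed. We write $\delta_r u=\mathbf e\cdot[\mathbf u(\mathbf x+r\mathbf e)-\mathbf u(\mathbf x)]$ and
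$$A=\mathbf e\cdot(\mathbf e\cdot\nabla)\mathbf u,\qquad A_r=\frac{\delta_r u}{r}=\frac1r\int_0^r A(\mathbf x+s\mathbf e)\,ds .\tag{5}$$
Thus $G_n=\overline{|A|^n}$, the mean dissipation is $\bar\epsilon=15\nu G_2$, and $S_n\le r^nG_n$ for $n\ge1$. The letters $C$ and $c$ denote positive constants that may depend on the orders and on fixed parameters, but never on $Re$ or $r$.

Two classical facts are used, both valid for $1<q<\infty$ [13]. First, the maximal average along a line, $g\mapsto\sup_{r>0}r^{-1}\int_{-r}^r|g(\mathbf x+s\mathbf e)|\,ds$, is bounded on $L^q$ of the periodic cube, uniformly in $\mathbf e$. Second, periodic solenoidal fields obey the Calderón–Zygmund and Korn inequalities
$$\|\nabla\mathbf v\|_q\le C\|\nabla\times\mathbf v\|_q,\qquad \|\nabla\mathbf v\|_q\le C\|\nabla\mathbf v+\nabla\mathbf v^T\|_q .\tag{6}$$
Fix a real $n>2$, and put $\boldsymbol\omega=\nabla\times\mathbf u$, $w=(1+|\boldsymbol\omega|^2)^{1/2}$ and $M=\overline{w^n}$. The $n$-th root of the directional average of $|A|^n$ is a norm on strain tensors, and hence is equivalent to their modulus. So (6) gives
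$$G_n\le\overline{|\nabla\mathbf u|^n}\le CM,\qquad M\le C(1+G_n).\tag{7}$$

The first step is an exact balance. Multiply
$$\partial_t\boldsymbol\omega+\mathbf u\cdot\nabla\boldsymbol\omega=\boldsymbol\omega\cdot\nabla\mathbf u+\nu\nabla^2\boldsymbol\omega+\nabla\times\mathbf f$$
by $w^{n-3}\boldsymbol\omega$ and average. The left side becomes the material derivative of $w^{n-1}/(n-1)$, whose mean vanishes. Integration by parts leaves
$$\nu\,\overline{w^{n-3}\left[|\nabla\boldsymbol\omega|^2+(n-3)|\nabla w|^2\right]}=\overline{w^{n-3}\boldsymbol\omega\cdot(\boldsymbol\omega\cdot\nabla\mathbf u+\nabla\times\mathbf f)} .\tag{8}$$
Since $|\nabla w|\le|\nabla\boldsymbol\omega|$, the bracket is at least $\min(1,n-2)|\nabla\boldsymbol\omega|^2$. By Hölder's inequality, (7) and $w\ge1$, the right side is at most $CM$. Now let $\mathbf V=w^{(n-3)/2}\boldsymbol\omega$. The Jacobian
$$\frac{\partial\mathbf V}{\partial\boldsymbol\omega}=w^{(n-3)/2}\left[I+\frac{n-3}{2}\,\frac{\boldsymbol\omega\boldsymbol\omega^T}{w^2}\right]$$
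is symmetric, with eigenvalues between $\frac12w^{(n-3)/2}$ and $n\,w^{(n-3)/2}$. Therefore
$$\nu\,\overline{|\nabla\mathbf V|^2}\le CM.\tag{9}$$

The second step turns (9) into a statement about finite differences. Let $H$ be the maximal average of $|\nabla\mathbf V|$ along $\mathbf e$, so that $\nu\overline{H^2}\le CM$. Let primes denote values at $\mathbf x\pm r\mathbf e$, and suppose that $|\boldsymbol\omega'|\le|\boldsymbol\omega|$. Integrate the Jacobian along the straight segment from $\boldsymbol\omega$ to $\boldsymbol\omega'$. It is positive throughout, and on the first quarter of the segment the modulus of the vorticity lies between $|\boldsymbol\omega|/2$ and $|\boldsymbol\omega|$. Hence
$$(\mathbf V'-\mathbf V)\cdot(\boldsymbol\omega'-\boldsymbol\omega)\ge c\,w^{(n-3)/2}|\boldsymbol\omega'-\boldsymbol\omega|^2 .$$
We also have $|\mathbf V'-\mathbf V|\le rH$ and $|\boldsymbol\omega'-\boldsymbol\omega|\le2w$. Together these give
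$$|\boldsymbol\omega'-\boldsymbol\omega|\le Cw\min(1,r/\ell),\qquad \ell=w^{(n-1)/2}/H.\tag{10}$$
For any two points separated by $r\mathbf e$, (10) holds with $w$ and $\ell$ evaluated at the point of larger vorticity. We may thus bound the increment by the sum of the right sides at the two points.

Set $q=n-\frac12$. Then $\int_0^\infty\min(1,r/\ell)^q\,r^{-2}dr=C/\ell$ and $w^q/\ell=w^{n/2}H$. Translation invariance of the average and the Cauchy–Schwarz inequality yield
$$\int_0^\infty\overline{|\boldsymbol\omega(\mathbf x+r\mathbf e)-\boldsymbol\omega(\mathbf x)|^q}\,\frac{dr}{r^2}\le C\,\overline{w^{n/2}H}\le\frac{CM}{\sqrt\nu}.\tag{11}$$
Applying (6) to $\mathbf v=\mathbf u(\mathbf x+r\mathbf e)-\mathbf u(\mathbf x)$ shows that the increments of $A$ obey the same bound. By (5) and Jensen's inequality,
$$\overline{|A_r-A|^q}\le\frac1r\int_0^r\overline{|A(\mathbf x+s\mathbf e)-A(\mathbf x)|^q}\,ds.$$
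Exchanging the integrals over $r$ and $s$, and using (7), we obtain
$$\int_0^\infty\overline{|A_r-A|^q}\,\frac{dr}{r^2}\le\frac{C(1+G_n)}{\sqrt\nu}.\tag{12}$$
This inequality takes the place of a closure.

The third step introduces the local Reynolds number $R_r=r|\delta_r u|/\nu$ and a threshold $0<\theta\le1$. To each gradient level $\lambda$ we assign the scale $r$ given by $\lambda=\theta\nu/r^2$. The events $R_r>\theta$ and $|A_r|>\lambda$ then coincide. Define
$$I_n(\theta)=2n\int_0^\infty\Big(\frac{\theta\nu}{r^2}\Big)^n\,\mathrm{Prob}(R_r>\theta)\,\frac{dr}{r}=n\int_0^\infty\lambda^{n-1}\,\mathrm{Prob}(|A_r|>\lambda)\,d\lambda .\tag{13}$$
With $A$ in place of $A_r$, the last expression would equal $G_n$. For any $\kappa>0$, Chebyshev's inequality, the identity $\lambda^{n-q}=\sqrt{\theta\nu}/r$ and (12) give
$$E\equiv n\int_0^\infty\lambda^{n-1}\,\mathrm{Prob}(|A_r-A|>\kappa\lambda)\,d\lambda\le C\kappa^{-q}\sqrt\theta\,(1+G_n),\tag{14}$$
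with $C$ independent of $\kappa$ and $\theta$.

Let $\kappa\le\frac12$. Where $|A_r-A|\le\kappa\lambda$, the condition $|A|>(1+\kappa)\lambda$ implies $|A_r|>\lambda$, which in turn implies $|A|>(1-\kappa)\lambda$. Consequently
$$(1+\kappa)^{-n}G_n-E\le I_n(\theta)\le(1-\kappa)^{-n}G_n+E.$$
The choice $\kappa=\frac12\theta^{1/(2n+1)}$ proves our first result.

**(I)** *For every $n>2$ and $0<\theta\le1$,*
$$|G_n-I_n(\theta)|\le C\,\theta^{1/(2n+1)}\,(1+G_n),\tag{15}$$
*where $C$ depends only on $n$ and on the bound for $\nabla\times\mathbf f$.*

No scaling hypothesis has been used so far. Balances like (8) are standard [14], and the passage from (9) to (11) is in the spirit of the maximal-function and composition estimates of Ref. [15]. For one fixed field, the limit $I_n\to G_n$ as $\theta\to0$ is a kinematic formula of the type found by Nguyen and by Brezis, Seeger, Van Schaftingen and Yung [16]. The new, dynamical content of (15) is that the convergence is uniform in $Re$.

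Result (I) also gives a precise meaning to the closure of Ref. [5]. Fix $\theta$ so small that the coefficient of $1+G_n$ in (15) is at most $\frac12$. Then $G_n\le1+2I_n$. Let $\eta(\mathbf x,t,\mathbf e)$ be the infimum of the $r$ for which $R_r>\theta$, so that $\eta|\delta_\eta u|=\theta\nu$ whenever $\eta$ is finite. Only $r\ge\eta$ contributes to (13), whence $I_n\le\overline{(\theta\nu/\eta^2)^n}$. Conversely, $\theta\nu/\eta^2=|A_\eta|$ is bounded by the maximal average of $A$. Thus
$$c\,(1+G_n)\le1+\overline{(\nu/\eta^2)^n}\le C\,(1+G_n).\tag{16}$$
The estimate $|\partial u/\partial x|\sim\nu/\eta^2\sim(\delta_\eta u)^2/\nu$ therefore holds for every moment above the second.

We turn to the exponents. As is usual in rigorous work [8,17], we give (1) a precise meaning by defining $\xi_p$ as the supremum of those $\xi$ for which
$$S_p(r)\le Cr^{\xi}\quad\text{for all }0<r\le1\text{ and all }Re.\tag{17}$$
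This agrees with the exponent fitted in the inertial range, unless $S_p$ overshoots the extrapolated power law at smaller scales by a power of $Re$. From here on we assume:

(a) Each moment of $|\mathbf u|$ is bounded uniformly in $Re$.

(b) $\xi_3=1$ and $\bar\epsilon=Re^{o(1)}$, a weak form of the dissipative anomaly.

By (a) and Hölder's inequality, $\xi_p$ is nonnegative and concave for $p>0$. It is therefore continuous and nondecreasing, and $\xi_p/p$ is nonincreasing. So (3) defines a continuous function $p(n)$, with $p(2)=3$ and $p(n)\ge3n/2$ for $n\ge2$. We write $h_p=d\xi_p/dp$ and assume that this derivative exists at the orders where it appears. By $s_n$ we mean any limit point of $\ln(G_n/G_2^{n/2})/\ln Re$ as $Re\to\infty$.

For the upper bound, keep $\theta$ fixed as above and let $J(r)=(\theta\nu/r^2)^n\,\mathrm{Prob}(R_r>\theta)$. For $r\le1$, any order $m>0$ and any $\sigma>0$, Chebyshev's inequality gives
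$$J(r)\le C\,Re^{m-n}\,r^{m-2n}S_m(r)\le C\,Re^{m-n}\,r^{m+\xi_m-2n-\sigma}.\tag{18}$$
If $m>p(n)$ and $\sigma$ is small, the last power of $r$ is positive and the integral (13) converges at $r=0$. The range $r>1$ contributes at most $1$ to $I_n$. Thus $G_n\le CRe^{m-n}$ for every $m>p(n)$, that is,
$$G_n\le Re^{\,p(n)-n+o(1)}.\tag{19}$$

For the lower bound, we show that moderate gradients carry almost none of the dissipation. Fix $0<\gamma<(1-h_3)/(1+h_3)$ and put $\Lambda=Re^\gamma$. Choose $k>h_3$ with $\gamma(1+k)<1-k$. For $m$ slightly below $3$, the number $\xi=1-(3-m)k$ is less than $\xi_m$, so (17) holds for this pair. We now let $\theta$ vary again. With $\lambda=\theta\nu/r^2\ge1$,
$$\mathrm{Prob}(|A_r|>\lambda)\le C\lambda^{-m}r^{\xi-m}=C(\theta\nu)^{-(m-\xi)/2}\lambda^{-(m+\xi)/2}.$$
Note that $m-\xi=2-(3-m)(1-k)$ and $4-m-\xi=(3-m)(1+k)$. The event $|A|>2\lambda$ requires $|A_r|>\lambda$ or $|A_r-A|>\lambda$. We estimate the latter event by (14), with $\kappa=1$ and an order $n'>2$, using $\lambda\le\lambda^{n'-1}$. This gives
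$$\begin{aligned}\overline{\min(|A|,2\Lambda)^2}&\le4+8\int_1^\Lambda\lambda\,\mathrm{Prob}(|A|>2\lambda)\,d\lambda\\&\le4+C\theta^{-1}Re^{1-b}+C\sqrt\theta\,(1+G_{n'}),\end{aligned}\tag{20}$$
where $b=(3-m)[1-k-\gamma(1+k)]/2>0$ and $C$ is independent of $\theta$. Take $\theta=Re^{-b/2}$, and take $n'$ so close to $2$ that $p(n')-n'<1+b/8$. By (19), for large $Re$,
$$\overline{\min(|A|,2\Lambda)^2}\le Re^{1-c}.\tag{21}$$
Since $G_2=Re^{1+o(1)}$, at least half of $G_2$ comes from $|A|>2\Lambda$, and so $G_n\ge\Lambda^{n-2}G_2/2$. Letting $\gamma$ approach its upper limit, and recalling (19), we arrive at the main result.

**(II)** *Under (a) and (b), for every $n>2$,*
$$\frac{(n-2)(1-3h_3)}{2(1+h_3)}\ \le\ s_n\ \le\ p(n)-\frac{3n}{2}.\tag{22}$$

Since $p'(2)=2/(1+h_3)$, the left side is the tangent to the right side at $n=2$. Formula (3) is therefore exact to first order in $n-2$. It is exact at order $n$ whenever $\xi_p$ is linear on $[3,p(n)]$, because the two bounds then coincide. In particular, Kolmogorov scaling forces $s_n=0$. On the other hand, $h_3\le1-\xi_2$ by concavity, so any $\xi_2>2/3$ forces the flatness to diverge as a power of $Re$.

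Whether the upper bound is attained in general depends on how far the power laws (1) extend, and the dynamics restricts this too. Put
$$\eta_p=Re^{-1/(1+h_p)},\qquad k_m=\frac{\xi_m-\xi_p}{m-p},$$
so that $k_m\to h_p$ as $m\to p$. For $n<p<m$, Hölder's inequality and $S_n\le r^nG_n$ give
$$S_p^{\,m-n}\le(r^nG_n)^{m-p}\,S_m^{\,p-n}.\tag{23}$$
Given $p\ge3$, take $m$ slightly above $p$ and set $n=(m+\xi_m)/2$. Then $2<n<p$ and $p(n)=m$, so (19) reads $r^nG_n\le r^{\xi_m}(rRe)^{m-n}Re^{o(1)}$. For $r=Re^{-a}$ with $a>0$, (23) becomes
$$S_p(r)\le r^{\xi_p}\left(Re\;r^{1+k_m}\right)^{m-p}Re^{o(1)}.\tag{24}$$
This bound has the form proposed in Ref. [4] for the intermediate dissipation range. If $a>1/(1+h_p)$ and $m$ is close enough to $p$, the factor in parentheses is a negative power of $Re$. The power law for $S_p$ thus cannot continue below $\eta_p$.

Next fix $n>2$ and $p=p(n)$, so that $\xi_p-n=n-p$. Suppose the power law does reach $\eta_p$, in the sense that $S_p(r)=r^{\xi_p+o(1)}$ at some $r=\eta_p^{1+o(1)}$. Solving (23) for $G_n$ gives
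$$G_n\ge r^{\,\xi_p-n-(p-n)k_m+o(1)}=r^{-(p-n)(1+k_m)+o(1)}.$$
Letting $m$ decrease to $p$, we find $G_n\ge Re^{\,p-n-o(1)}$, which is equality in (19).

Conversely, suppose equality holds in (19). With $\theta$ fixed as in (16), we then have $I_n\ge Re^{\,p-n-o(1)}$. Write (18) as
$$J(r)\le C\,Re^{\,p-n}\left(Re\;r^{1+k_m}\right)^{m-p}r^{-\sigma},$$
and fix $0<\beta<1$. For $r<\eta_p^{1+\beta}$, choose $m>p$ with $(1+\beta)(1+k_m)>1+h_p$. For $\eta_p^{1-\beta}<r\le1$, choose $m<p$ with $(1-\beta)(1+k_m)<1+h_p$. With $\sigma$ small, each of these ranges contributes at most $Re^{\,p-n-c}$ to $I_n$.

The window between them has logarithmic width $O(\ln Re)$, so it contains an $r$ with $J(r)\ge Re^{\,p-n-o(1)}$. At this $r$, the first inequality in (18) with $m=p$ gives $S_p(r)\ge r^{\xi_p}Re^{-o(1)}$. The opposite inequality follows from (17). Letting $\beta$ tend slowly to zero completes the proof of the following.

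**(III)** *Assume (a) and (b). If $p\ge3$ and $r=Re^{-a}$ with $a>1/(1+h_p)$, then $S_p(r)/r^{\xi_p}$ vanishes at least as fast as a power of $Re$. The MF formula (3) holds at order $n>2$ if and only if the power law for $S_{p(n)}$ reaches the smallest scale this allows, $\eta_{p(n)}$.*

This result bears directly on (4). If $\xi_p$ is strictly concave, then $\xi_{n+1}-\xi_n<h_n$, and $\tilde\eta_n$ lies below $\eta_n$ by a power of $Re$. The premise $S_n(\tilde\eta_n)\propto\tilde\eta_n^{\,\xi_n}$ of Refs. [5,6] is then incompatible with the Navier–Stokes equations for $n\ge3$.

The values of $s_n$ in (4) are not themselves excluded by (22), but for $n>2$ they lie strictly below (3). Indeed, $p=p(n)>n+1$, so strict concavity gives
$$n-\xi_n=p-n+\xi_p-\xi_n<(p-n)(1+\xi_{n+1}-\xi_n).$$
By (III), these values could be correct only if the scaling of $S_{p(n)}$ stopped short of $\eta_{p(n)}$.

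Table I evaluates the bounds for the exponents used in Ref. [5], $\xi_p=23p/[3(20+p)]$. For these, $h_3=20/69$, and $p(n)$ is the positive root of $3p^2+(83-6n)p-120n=0$. All the measurements quoted in Ref. [5] lie within about $0.03$ of the upper bound. Two exceed it, but by less than the difference between the two data sets.

| | $s_3$ | $s_4$ | $s_5$ | $s_6$ |
|---|---|---|---|---|
| upper bound in (22) | 0.073 | 0.188 | 0.341 | 0.526 |
| lower bound in (22) | 0.051 | 0.101 | 0.152 | 0.202 |
| Eq. (4) | 0.065 | 0.168 | 0.305 | 0.472 |
| atmospheric data | 0.05 | 0.20 | 0.32 | 0.54 |
| grid turbulence | 0.06 | 0.16 | 0.31 | 0.50 |

*Table I. The data are as quoted in Ref. [5]. Eq. (4) has been re-evaluated and differs slightly from the entries printed there. Odd-order data refer to signed moments, to which only the upper bound applies.*

The same estimates locate the end of the four-fifths law. A random translation and rotation makes our ensemble homogeneous and isotropic without changing any of the averages. The steady Kármán–Howarth–Kolmogorov equation therefore applies [18]:
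$$\overline{(\delta_r u)^3}=-\frac45\bar\epsilon r+6\nu S_2'(r)+\frac{6}{r^4}\int_0^r s^4\,\overline{\delta_s u\,\delta_s f}\,ds .\tag{25}$$
The last term is $O(r^2)$ by (a) and the bound on the force. Since $S_2'=2\,\overline{\delta_r u\,A(\mathbf x+r\mathbf e)}$, we also have $|S_2'|\le2r\,(\overline{A_r^2}\,G_2)^{1/2}$. The viscous term is thus negligible compared with $\bar\epsilon r$ once $\overline{A_r^2}\le Re^{1-c}$.

Let $r=Re^{-a}$ with $0<a<1/(1+h_3)$. We can then choose positive $\gamma'$ and $\gamma$ with $2a-1<\gamma'<\gamma<(1-h_3)/(1+h_3)$. Put $\Lambda'=Re^{\gamma'}$ and $\Lambda=Re^\gamma$, and split $A=A^<+A^>$ according to whether $|A|\le2\Lambda$ or not. The segment averages (5) of the two parts satisfy $\overline{(A_r^<)^2}\le Re^{1-c}$, by (21), and $\overline{|A_r^>|}\le G_2/\Lambda$.

Where $|A_r|\le\Lambda'$, we have $A_r^2\le4(A_r^<)^2+2\Lambda'|A_r^>|$, because one of the two parts is at least $|A_r|/2$ in modulus. Elsewhere $A_r^2\le|A_r|^3/\Lambda'$. Hence
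$$\overline{A_r^2}\le4Re^{1-c}+2\frac{\Lambda'}{\Lambda}G_2+\frac{S_3(r)}{r^3\Lambda'} .\tag{26}$$
The last term is at most $Re^{2a-\gamma'+o(1)}$, so all three terms are smaller than $Re$ by a power. Combining this with (III) for $p=3$ gives the last result.

**(IV)** *Assume (a) and (b), and let $r=Re^{-a}$. As $Re\to\infty$, the ratio $\overline{(\delta_r u)^3}/(\bar\epsilon r)$ tends to $-4/5$ if $0<a<1/(1+h_3)$, and to $0$ if $a>1/(1+h_3)$.*

This range is sharp. It strictly contains the range $a<1/(2-\xi_2)$ of Ref. [10] unless $\xi_p$ is linear on $[2,3]$. For the exponents of Table I, the limit moves from $33/43$ to $69/89$.

To summarize, the vorticity balance (8) yields the relation (15) between gradient moments and the local Reynolds number, with no model for the pressure or the acceleration. From it follow the bounds (22), the criterion for the MF formula, and the sharp extent of the four-fifths law. By (6) and (7), the bounds on $G_n$ apply equally to the moments of strain and vorticity.

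We close by listing what has been assumed and what remains open. Result (I) needs only smooth solutions with finite moments and a force of bounded curl. Stationarity is inessential for (I)–(III). One may instead average a single smooth solution over a time $T\ge1$, starting from vorticity bounded independently of $Re$. The moments are then automatically finite, and the right side of (8) gains a term no larger than $C/T$.

Results (II)–(IV) use in addition the definition (17) and the hypotheses (a) and (b), which we have not derived from the equations of motion. Nor have we computed the $\xi_p$. Finally, we have shown that the power law reaches $\eta_p$ for $p=3$, but not in general for $p>3$. By (III), that statement is exactly what is still needed to turn the upper bound in (22) into an equality.
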